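\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Vir}{\mathrm{Vir}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Primary fields and logarithmic intertwining operators]{Primary fields and logarithmic intertwining operators for Virasoro vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Milas's existence theorem for logarithmic intertwining operators of type $\binom{W_2(c,h)}{L(c,h_1)\ L(c,h_2)}$, starting from a single primary field. The companion assertion, with a Verma module in place of $L(c,h_2)$, turns out to be false as printed. We determine exactly when it holds.
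\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the main theorem of \cite{M2}, the paper in which Milas introduced logarithmic intertwining operators. Let $L(c,0)$ be a Virasoro vertex operator algebra whose central charge is not that of a minimal model. In notation recalled below, \cite[Theorem 1.15]{M2} involves two hypotheses on Frenkel--Zhu bimodules,
\begin{align}
[A(L(c,h_1),L(c,h_2)):W_2(c,h)(0)]&=1, \label{H1}\\
[A(L(c,h_2),L(c,h_1)):W_2(c,h)(0)]&=1, \label{H2}
\end{align}
and makes two assertions.
\begin{itemize}
\item[(I)] Under \eqref{H1}, $\dim I\binom{W_2(c,h)}{L(c,h_1)\ M(c,h_2)}=2$.
\item[(II)] Under \eqref{H1} and \eqref{H2}, the space $I\binom{W_2(c,h)}{L(c,h_1)\ L(c,h_2)}$ has dimension $2$, the Frenkel--Zhu map $\pi$ on it is an isomorphism, and it contains an operator that involves $\log x$.
\end{itemize}

We prove (II) as stated. Assertion (I) cannot be proved as stated: for $(c,h_1,h_2,h)=(25,-3,1,0)$ the hypothesis holds and the dimension is $1$ (Section \ref{s25}). The trouble is in step (e) of Milas's construction, where an operator with values in $M_2(c,h)'$ is said to take values in the submodule $W_2(c,h)$. We show that (I) always holds with the target $M_2(c,h)'$. For the target $W_2(c,h)$ we give a necessary and sufficient condition, and show that it is met when \eqref{H2} also holds (Theorem \ref{main}).

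The argument in \cite{M2} runs Li's proof \cite{Li3} of the Frenkel--Zhu formula \cite{FZ} twice, once for each power of $\log x$, and then repairs the $L_{-1}$--derivative property. Logarithmic versions of that formula for general vertex operator algebras were later proved by Huang and Yang \cite{HY}, Tanabe \cite{T} and Huang \cite{H}. These theorems supply the operators with target $M_2(c,h)'$, but their proofs are long, and they do not decide whether the values lie in $W_2(c,h)$. For ordinary modules there are other proofs in \cite{Li4} and \cite{Liu}, and a treatment of the Virasoro algebra at generic $c$ in \cite{KK}. At $c=13-6t-6t^{-1}$, $t=2,3,\ldots$, McRae and Yang \cite{MY} computed the tensor products of degenerate irreducible modules, using \cite{HY} and the theory of rigid tensor categories.

We use none of these results. Our construction has three steps. Frobenius reciprocity gives one primary field $\phi(x)$ with integral powers of $x$. The local fields form a module in which $\phi$ is a lowest weight vector, so there is a homomorphism $f$ from $M(c,h_1)$ to this module. The intertwining operator is then
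\[
\Y(a,x)=x^{h-h_1-h_2+N}f(a)(x),
\]
where $N$ is the nilpotent part of $L_0$. No auxiliary module has to be presented by generators and relations, Zhu's algebra serves only to read the hypotheses, and all powers of $\log x$ come at once. The structure theory of Verma modules is needed only to pass from $M_2(c,h)'$ to $W_2(c,h)$.

Several of the ideas are borrowed. The module of local fields is Li's \cite{Li1}, \cite{Li2}, and we include a proof of what we need. He used it to extend primary fields in the rational case, following Tsuchiya and Kanie \cite{TK}. Adamovi\'c and Milas \cite{AM} applied local fields to logarithmic intertwiners in lattice constructions. The link between primary fields and density modules goes back to Feigin and Fuchs \cite{FF}. Splitting off a power $x^{L_0}$ to remove logarithms is done in \cite{HLZ} and \cite{T}, and permuting the three modules to reach irreducible quotients is done in \cite{M1}. Our contribution is to combine these into a direct proof, together with Lemma \ref{third} and the correction of (I).

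\section{Logarithmic modules and primary fields}

\subsection{Notation}

We write $\N=\{1,2,\ldots\}$ and $W((z,x))=W[[z,x]][z^{-1},x^{-1}]$, and similarly for more variables. As in \cite{M2}, we assume throughout that $c\neq 1-6(p-q)^2/pq$ for coprime $p,q\geq2$. The vertex operator algebra $V=L(c,0)$ is generated by its conformal vector $\omega$, and its weak modules are the restricted $\Vir$--modules of central charge $c$ (\cite{FZ}, \cite[\S6.1]{LL}). We let $\Vir_{\pm}$ be the span of the $L_{\pm m}$, $m\in\N$.

The space $I\binom{W_3}{W_1\ W_2}$ consists of the linear maps
\[
\Y(\cdot,x):W_1\to\Hom(W_2,W_3)\{x\}[\log x]
\]
that satisfy lower truncation, the Jacobi identity and $\Y(L_{-1}a,x)=\partial_x\Y(a,x)$. The Jacobi identity alone gives
\begin{align}
[L_m,\Y(a,x)]&=\sum_{i\geq0}\binom{m+1}{i}x^{m+1-i}\Y(L_{i-1}a,x),\label{comm}\\
\Y(L_ma,x)&=\sum_{i\geq0}(-1)^i\binom{m+1}{i}\Big(x^iL_{m-i}\Y(a,x)\label{iter}\\
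&\hspace{9em}+(-1)^mx^{m+1-i}\Y(a,x)L_{i-1}\Big).\notag
\end{align}
We use two standard facts.
\begin{itemize}
\item[(F1)] For a map $\Y:W_1\otimes W_2\to W_3((x))$, the Jacobi identity is equivalent to the following: for $v\in V$, the series
\[
Y(v,z)\Y(a,x)b,\qquad \Y(a,x)Y(v,z)b,\qquad \Y(Y(v,y)a,x)b
\]
are the expansions of a single element of $W_3((z,x))[(z-x)^{-1}]$ in $W_3((z))((x))$, $W_3((x))((z))$ and $W_3((x))((y))$, where $z=x+y$ (\cite[\S\S3.2--3.4]{LL}, \cite[\S3]{T}).
\item[(F2)] For modules with finite--dimensional generalized weight spaces and weights bounded below,
\[
I\tbinom{W_3}{W_1\ W_2}\cong I\tbinom{W_3}{W_2\ W_1},\qquad I\tbinom{W_3}{W_1\ W_2}\cong I\tbinom{W_2'}{W_1\ W_3'},
\]
where the prime denotes the contragredient. The first isomorphism is given by $\Y^*(b,x)a=e^{xL_{-1}}\Y(a,e^{\pi i}x)b$ (\cite[\S\S5.4--5.5]{FHL}, \cite[\S3]{HLZ}).
\end{itemize}

\subsection{Virasoro modules and their bimodules}

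Let $M(c,h)$ be the Verma module, $J(c,h)$ its maximal proper submodule, and $L(c,h)\cong L(c,h)'$ the quotient. Let $M_n(c,h)$ be the module induced from an $n\times n$ Jordan block of $L_0$ with eigenvalue $h$, on which $\Vir_+$ acts by zero. Put
\[
X=M_n(c,h)',\qquad \Omega=X(0)\cong\C[\xi]/(\xi-h)^n,
\]
where $\xi$ acts as $L_0$. Since $M_n(c,h)$ is generated by its top level, every nonzero submodule of $X$ has a nonzero component in $\Omega$. The nilpotent part $N$ of $L_0$ commutes with $\Vir$.

Let $n=2$. The image of $N$ on $M_2(c,h)$ is a copy of $M(c,h)$. Milas's module $W_2(c,h)$ is the contragredient of the quotient of $M_2(c,h)$ by the submodule $J(c,h)$ of this copy. Dually, $NX\cong M(c,h)'\supset L(c,h)$, and
\begin{equation}\label{W}
W_2(c,h)=\{\eta\in X: N\eta\in L(c,h)\},\qquad W_2(c,h)(0)=\Omega .
\end{equation}

Fix lowest weight vectors $w_i\in M(c,h_i)$, $i=1,2$. Zhu's algebra $A(V)$ is $\C[\xi]$, and $A(M(c,h_1))\otimes_{A(V)}\C w_2$ is free over it on the class $[w_1]$ (\cite[\S4]{FZ}, \cite[\S2]{Li3}). Write $[a]=P_a(\xi)[w_1]$. The defining relations
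\begin{gather*}
\xi[a]=[(L_{-2}+2L_{-1}+L_0)a],\qquad h_2[a]=[(L_{-2}+L_{-1})a],\\
[(L_{-m-2}+2L_{-m-1}+L_{-m})a]=0\qquad(m\in\N)
\end{gather*}
give, for homogeneous $a$ and $m\in\N$,
\begin{equation}\label{rec}
P_{w_1}=1,\qquad P_{L_{-m}a}=(-1)^m(mh_2+\wt a-\xi)P_a .
\end{equation}
The polynomials $P_a$ with $a\in J(c,h_1)$ form an ideal. Let $p_{h_1,h_2}$ be its generator, monic or zero. If a singular vector $S$ generates $J(c,h_1)$, then $P_S$ generates the ideal, by \eqref{rec}. The module in \eqref{H1} is
\[
A(L(c,h_1),L(c,h_2)):=A(L(c,h_1))\otimes_{A(V)}\C w_2=\C[\xi]/(p_{h_1,h_2}),
\]
and the bracket in \eqref{H1} is the multiplicity of $\C[\xi]/(\xi-h)^2$ inside it. The only consequence of \eqref{H1} that we use is
\begin{equation}\label{hyp}
p_{h_1,h_2}\neq0\quad\text{and}\quad(\xi-h)^2\mid p_{h_1,h_2},
\end{equation}
and likewise for \eqref{H2}.

\subsection{Local fields}

Let $F=M(c,h_2)$. A \emph{field} is an element $\phi(x)$ of $\Hom(F,X((x)))$. It is \emph{local} with $v\in V$ if $(z-x)^k[Y(v,z),\phi(x)]=0$ for some $k$. In that case $Y(v,z)\phi(x)b$ and $\phi(x)Y(v,z)b$ are expansions of one element $K(z,x)$ of $(z-x)^{-k}X((z,x))$, and we define fields $v_{(j)}\phi$ by the third expansion:
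\begin{equation}\label{action}
(Y(v,y)\phi)(x)b=\sum_{j\in\Z}(v_{(j)}\phi)(x)b\;y^{-j-1}:=K(x+y,x).
\end{equation}

\begin{lemma}[cf.\ \cite{Li1}, \cite{Li2}]\label{local}
A field local with $\omega$ is local with all of $V$. Such fields form a weak $V$--module $G$ under \eqref{action}, and the map $\phi\otimes b\mapsto\phi(x)b$ on $G\otimes F$ satisfies the Jacobi identity.
\end{lemma}

\begin{proof}
Let $\phi$ be local with $v$ and $v'$, and put $\Delta=(z_1-z_2)(z_1-x)(z_2-x)$. For large $k$, the product $\Delta^kY(v,z_1)Y(v',z_2)\phi(x)$ does not depend on the order of the three operators. Applied to $b\in F$, it is therefore lower truncated in each variable. So the six orderings are expansions of one element $K\in\Delta^{-k}X((z_1,z_2,x))$.

Put $z_1=z_2+y_0$ and expand $K$ in $y_0$. The coefficient of $y_0^{-j-1}$ lies in $(z_2-x)^{-l}X((z_2,x))$, with $l$ independent of $b$. By (F1) for the modules $X$ and $F$, its first two expansions are $Y(v_{(j)}v',z_2)\phi(x)b$ and $\phi(x)Y(v_{(j)}v',z_2)b$. Hence $\phi$ is local with $v_{(j)}v'$, and the first claim follows because $\omega$ generates $V$. Putting $z_2=x+y_2$ instead shows in the same way that $v'_{(j)}\phi$ is local with $v$. Thus \eqref{action} preserves $G$.

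Now make the remaining substitution in each case. We find that
\[
Y(v,y_1)Y(v',y_2)\phi,\qquad Y(v',y_2)Y(v,y_1)\phi,\qquad Y(Y(v,y_0)v',y_2)\phi,
\]
applied to $b$, are the three expansions of
\[
K(x+y_1,x+y_2,x)\in X((x))((y_1,y_2))[(y_1-y_2)^{-1}].
\]
By (F1) this is the Jacobi identity on $G$. Truncation, the vacuum axiom and the last claim are immediate from \eqref{action} and (F1).
\end{proof}

\subsection{Density modules and primary fields}

Put $D=h-h_1-h_2+N$. This is a module endomorphism of $X$.

\begin{lemma}\label{primary}
For each $u\in\Omega$ there is a field $\phi$ such that the $\Omega$--component of $\phi(x)w_2$ is $u$ and
\begin{equation}\label{prim}
[L_m,\phi(x)]=x^m\big(x\partial_x+D+(m+1)h_1\big)\phi(x)\qquad(m\in\Z).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal F=\bigoplus_{k\in\Z}\Omega_k$ be a sum of copies of $\Omega$, with the density action
\[
L_mu_k=\big((k-m+D+(m+1)h_1)u\big)_{k-m}
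\]
of central charge $0$. By the Poincar\'e--Birkhoff--Witt theorem, $T=\mathcal F\otimes M(c,h_2)$ is free over $U(\Vir_-)$ on $\mathcal F\otimes w_2$. Hence
\[
T=\Vir_-T\oplus\bigoplus_k(\Omega_k\otimes w_2).
\]
Let $e:T\to\Omega$ be the projection onto $\Omega_0\otimes w_2$. On that summand $L_0$ acts as $D+h_1+h_2=h+N$, so $e$ commutes with $L_0$.

The transpose of $e$ maps $\Omega^*=M_n(c,h)(0)$ to vectors of $T^*$ killed by $\Vir_+$. It therefore extends to a homomorphism $M_n(c,h)\to T^*$. Transposing back gives a homomorphism $\Psi:T\to X$ with $\Omega$--component $e$. Here $\Psi$ commutes with $L_0$, so it does land in the graded dual $X$, and it commutes with $N$ and $D$. Set
\[
\phi(x)b=\sum_k\Psi(u_k\otimes b)x^k .
\]
This is lower truncated because the weights of $X$ are bounded below, and \eqref{prim} restates that $\Psi$ is a homomorphism.
\end{proof}

\subsection{Intertwiners among Verma modules}

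Let $\Y\in I\binom{X}{M(c,h_1)\ M(c,h_2)}$, and let $a,b$ be homogeneous. By \eqref{comm} with $m=0$,
\[
x\partial_x\Y(a,x)b=(L_0-\wt a-\wt b)\Y(a,x)b .
\]
So the $\Omega$--component of $\Y(a,x)b$ is $x^{L_0-\wt a-\wt b}B(a,b)$ for a bilinear map $B$ with values in $\Omega$. As usual, $x^N=\exp(N\log x)$.

\begin{lemma}\label{top}
Let $u=B(w_1,w_2)$. Then $B(a,w_2)=P_a(L_0)u$ for all $a$. Moreover, $\Y(\cdot,x)$ vanishes on a submodule $E\subset M(c,h_1)$ if and only if $P_a(L_0)u=0$ for all $a\in E$.
\end{lemma}

\begin{proof}
For $m\in\N$, the $\Omega$--component of \eqref{iter} reads
\[
B(L_{-m}a,w_2)=(-1)^m\big(B(a,L_{-1}w_2)+(m-1)h_2B(a,w_2)\big).
\]
The case $m=1$ and the derivative property give
\[
B(a,L_{-1}w_2)=(h_2+\wt a-L_0)B(a,w_2).
\]
Substituting this, we obtain the recursion \eqref{rec}, which proves the first claim.

If $B(E,w_2)=0$, then \eqref{comm} with $m<0$ gives $B(E,b)=0$ for all $b$, by induction on the weight of $b$. By \eqref{comm} again, the coefficients of the series $\Y(a,x)b$ with $a\in E$ span a submodule of $X$. It has no component in $\Omega$, so it is zero. The converse is clear.
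\end{proof}

\begin{proposition}\label{verma}
For each $u\in\Omega$ there is a unique $\Y_u\in I\binom{X}{M(c,h_1)\ M(c,h_2)}$ with $B(w_1,w_2)=u$. It factors through $L(c,h_1)$ if and only if $p_{h_1,h_2}(L_0)u=0$, and through $L(c,h_2)$ if and only if $p_{h_2,h_1}(L_0)u=0$.
\end{proposition}

\begin{proof}
Take $\phi$ from Lemma \ref{primary}. Since $x^{-m}[L_m,\phi(x)]$ has degree at most one in $m$, we have $(z-x)^2[Y(\omega,z),\phi(x)]=0$. So $\phi\in G$. By Lemma \ref{local}, formula \eqref{comm} applies to $\phi(x)$. Comparing it with \eqref{prim} as polynomials in $m$, we find that in $G$
\[
L_0\phi=h_1\phi,\qquad L_i\phi=0\quad(i>0),\qquad L_{-1}\phi=\nabla\phi,
\]
where $\nabla=\partial_x+D/x$. Hence there is a homomorphism $f:M(c,h_1)\to G$ with $f(w_1)=\phi$. Put
\[
\Y_u(a,x)=x^Df(a)(x).
\]
This is lower truncated and has $B(w_1,w_2)=u$. It satisfies the Jacobi identity by Lemma \ref{local}, because $D$ commutes with $V$.

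The operator $\nabla$ preserves $G$, and the chain rule in \eqref{action} gives
\[
[\nabla,Y(v,y)]=\partial_yY(v,y)=[L_{-1},Y(v,y)].
\]
So $\nabla-L_{-1}$ is a module endomorphism of $G$. It kills $\phi$, hence the whole image of $f$. This is the derivative property of $\Y_u$.

Uniqueness and the first criterion are Lemma \ref{top} with $E=M(c,h_1)$ and $E=J(c,h_1)$. For the second criterion apply the first to $\Y_u^*$. Its top value is $e^{\pi iD}u$, and $e^{\pi iD}$ is invertible and commutes with $L_0$.
\end{proof}

Taking $n=2$, this already proves (I) and (II) with the target $M_2(c,h)'$.

\subsection{Main theorem}

It remains to see when the values lie in $W_2(c,h)$. Write
\[
c=13-6t-6t^{-1},\qquad H(\lambda)=\frac{\lambda^2-(t-1)^2}{4t}.
\]
Replacing $t$ by $t^{-1}$ if necessary, our assumption on $c$ says that either $t\notin\Q_{>0}$ or $t\in\N$. For $r,s\in\N$ let $R_{r,s}$ be the list of the $rs$ numbers
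\[
it-j,\qquad i=1-r,3-r,\ldots,r-1,\quad j=1-s,3-s,\ldots,s-1 .
\]
We quote three classical results of Kac and of Feigin and Fuchs (\cite{FF}, \cite{IK}).
\begin{itemize}
\item[(V1)] $J(c,h_1)\neq0$ if and only if $h_1=H(rt-s)$ for some $r,s\in\N$.
\item[(V2)] For each such pair there is a singular vector $S_{r,s}\in M(c,h_1)$ of degree $rs$ such that, for $h_2=H(\lambda_2)$,
\[
P_{S_{r,s}}(\xi)=\prod_{\rho\in R_{r,s}}\big(\xi-H(\lambda_2+\rho)\big).
\]
\item[(V3)] If $t\in\N$ and $s\leq t$, then $S_{r,s}$ generates $J(c,h_1)$.
\end{itemize}
Statement (V2) is the formula for the action of $S_{r,s}$ on a density module. Indeed, up to the sign $(-1)^m$, \eqref{rec} is the action \cite[(25)]{Ke} with $\lambda=-h_2$ and $\mu=h_1+h_2-\xi$. With these parameters the factor of \cite[(28)]{Ke} belonging to $\rho$ is $(\xi-H(\lambda_2+\rho))(\xi-H(\lambda_2-\rho))$, so that formula is the square of ours.

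\begin{lemma}\label{third}
If $p_{h_1,h_2}$ and $p_{h_2,h_1}$ are nonzero and divisible by $(\xi-h)^2$, then $p_{h,h_2}(h_1)=0$.
\end{lemma}

\begin{proof}
Write $h=H(\lambda)$. By (V1), $h_i=H(\lambda_i)$ with $\lambda_i=r_it-s_i$ and $r_i,s_i\in\N$. If $t\in\N$, every integer has this form, and we take $\lambda_i\geq0$. Given $\lambda_i$, choose $r_i$ minimal.

The list $R_i=R_{r_i,s_i}$ then has no repetitions. Indeed, a repetition gives $kt=l$ with integers $0<k<r_i$ and $|l|<s_i$, and then $\lambda_i=(r_i-k)t-(s_i-l)$. By (V2), two entries $\rho$ of $R_1$ satisfy $\lambda_2+\rho=\pm\lambda$, so both signs occur. Since $R_1=-R_1$, and by symmetry,
\begin{equation}\label{both}
\lambda_2+\lambda,\ \lambda_2-\lambda\in R_1,\qquad \lambda_1+\lambda,\ \lambda_1-\lambda\in R_2 .
\end{equation}

Suppose $t\notin\Q_{>0}$. There is a $\Q$--linear map $\ell:\Q+\Q t\to\Q$ with $\ell(t)>0$ and $\ell(-1)>0$. Every $\rho\in R_1$ has $\ell(\rho)<\ell(\lambda_1)$, so averaging in \eqref{both} gives $\ell(\lambda_2)<\ell(\lambda_1)$. Symmetrically $\ell(\lambda_1)<\ell(\lambda_2)$, which is absurd.

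So $t\in\N$. Then $\lambda$ is an integer, and we take $\lambda\geq0$. Since $\lambda_i\geq0$ and $r_i$ is minimal, $s_i\leq t$. The largest entry of $R_i$ is
\[
\lambda_i+2s_i-t-1\leq\lambda_i+t-1,
\]
and all entries have the parity of $\lambda_i+t-1$. With $s=t-\lambda$, \eqref{both} now gives
\[
|\lambda_1-\lambda_2|\leq s-1,\qquad \lambda_1-\lambda_2\equiv s-1\pmod 2 .
\]
Thus $1\leq s\leq t$, $h=H(t-s)$ and $\lambda_1-\lambda_2\in R_{1,s}$. By (V3) and (V2), $p_{h,h_2}$ vanishes at $H(\lambda_1)=h_1$.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{H1}.
\begin{itemize}
\item[(a)] The space $I\binom{M_2(c,h)'}{L(c,h_1)\ M(c,h_2)}$ has dimension $2$. Its subspace $I\binom{W_2(c,h)}{L(c,h_1)\ M(c,h_2)}$ has dimension $2$ if $p_{h,h_2}(h_1)=0$. Otherwise the subspace has dimension $1$, and its elements are free of logarithms.
\item[(b)] If \eqref{H2} also holds, then
\[
\dim I\binom{W_2(c,h)}{L(c,h_1)\ M(c,h_2)}=\dim I\binom{W_2(c,h)}{L(c,h_1)\ L(c,h_2)}=2 .
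\]
The second space contains an operator that involves $\log x$, and the map
\[
\pi:I\binom{W_2(c,h)}{L(c,h_1)\ L(c,h_2)}\to\Hom_{A(V)}\big(A(L(c,h_1),L(c,h_2)),W_2(c,h)(0)\big)
\]
given by $\pi(\Y)[a]=B(a,w_2)$ is an isomorphism.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Take $n=2$. By \eqref{hyp}, $p_{h_1,h_2}(L_0)$ kills $\Omega$. So every $\Y_u$ factors through $L(c,h_1)$, which is the first claim.

By uniqueness $N\Y_u=\Y_{Nu}$. Since $x^N=1+N\log x$, the operator $\Y_u$ involves $\log x$ exactly when $Nu\neq0$. By \eqref{W}, it takes values in $W_2(c,h)$ exactly when $\Y_{Nu}$ takes values in $L(c,h)$. This is automatic on the line $Nu=0$.

If $Nu\neq0$, then $\Y_{Nu}$ spans $I\binom{M(c,h)'}{M(c,h_1)\ M(c,h_2)}$, by Proposition \ref{verma} with $n=1$. The condition is therefore that
\[
I\binom{L(c,h)}{M(c,h_1)\ M(c,h_2)}\cong I\binom{M(c,h_1)'}{L(c,h)\ M(c,h_2)}
\]
be nonzero, where we used (F2). By Proposition \ref{verma} with $n=1$ and with $h$ and $h_1$ exchanged, this means $p_{h,h_2}(h_1)=0$.

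(b) By Lemma \ref{third} and (a), every $\Y_u$ takes values in $W_2(c,h)$. As $p_{h_2,h_1}(L_0)$ kills $\Omega$, every $\Y_u$ also factors through $L(c,h_2)$. So both spaces are $\{\Y_u:u\in\Omega\}$. By Lemma \ref{top}, $\pi(\Y_u)$ is the homomorphism $\C[\xi]/(p_{h_1,h_2})\to\Omega$ that sends $1$ to $u$. Hence $\pi$ is bijective.
\end{proof}

\section{Applications}

We first recover Milas's example at $c=-2$, and then show that the condition in Theorem \ref{main}(a) cannot be dropped.

\subsection{$c=-2$}

Here $t=2$, $H(0)=-\frac18$ and $H(\pm1)=0$. By (V2) and (V3) with $(r,s)=(1,2)$, we have $p_{-1/8,-1/8}=\xi^2$. Theorem \ref{main}(b) gives
\[
\dim I\binom{W_2(-2,0)}{L(-2,-\frac18)\ L(-2,-\frac18)}=2,
\]
which is \cite[Corollary 2.4]{M2}.

\subsection{$c=25$}\label{s25}

Let $h_1=-3$, $h_2=1$ and $h=0$. The submodule $J(25,-3)$ is isomorphic to $M(25,0)$ (\cite{FF}, \cite{IK}), and is generated by the singular vector
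\[
(L_{-1}^3+4L_{-2}L_{-1}+6L_{-3})w_1 .
\]
By \eqref{rec},
\[
p_{-3,1}=\xi(\xi+1)(\xi+2)-4\xi(\xi+2)+6\xi=\xi^2(\xi-1),
\]
so \eqref{H1} holds. On the other hand $J(25,0)$ is generated in degree one, so $p_{0,1}=\xi-1$, which does not vanish at $-3$. Hence
\[
\dim I\binom{W_2(25,0)}{L(25,-3)\ M(25,1)}=1,
\]
contrary to (I).

The obstruction can also be seen directly. If $\Y_u$ takes values in $W_2(25,0)$, then $N\Y_u$ takes values in $V$, which has no vectors of weight one. So $N\Y_u(w_1,x)w_2=x^2Nu+O(x^4)$. Apply $L_1$ and use \eqref{comm}. The coefficient of $x^3$ gives $0=(2+2h_1)Nu=-4Nu$.

\subsection{$c=1$}

Here $t=1$ and $H(\lambda)=\lambda^2/4$. For integers $m,k\geq0$, (V2) and (V3) give
\[
p_{m^2/4,\,k^2/4}=\prod_{j=-m,-m+2,\ldots,m}\Big(\xi-\frac{(k+j)^2}{4}\Big).
\]
Its double roots are the numbers $i^2/4$ with $0<i\leq m-k$ and $i\equiv m-k\pmod2$. Each gives an operator of type
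\[
\binom{M_2(1,i^2/4)'}{L(1,m^2/4)\ M(1,k^2/4)}
\]
that involves $\log x$. For these $i$, the polynomial $p_{i^2/4,\,k^2/4}$ vanishes at $m^2/4$ exactly when $i=m-k$. Thus for $i<m-k$ the logarithmic operators of \cite[Corollary 2.2]{M2} need the target $M_2(1,i^2/4)'$ in place of $W_2(1,i^2/4)$.

\section{Final remarks}

\begin{itemize}
\item[(a)] Proposition \ref{verma} covers Jordan blocks of every size. For all $h_1,h_2,h$ it gives
\[
\dim I\binom{M_n(c,h)'}{L(c,h_1)\ L(c,h_2)}=\min\big(n,\ \operatorname{ord}_hp_{h_1,h_2},\ \operatorname{ord}_hp_{h_2,h_1}\big),
\]
where the zero polynomial has infinite order.
\item[(b)] In the proof of Lemma \ref{third}, $\lambda\neq0$. So \eqref{H1} and \eqref{H2} can hold together only if $t$ is an integer and $h=H(t-s)$ with $1\leq s<t$. This agrees with the occurrence of the projective modules $\mathcal P_{1,s}$ in the tensor products of \cite{MY}.
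\item[(c)] Our construction uses that $V$ is generated by $\omega$ and that Virasoro Verma modules are $V$--modules. It does not replace \cite{HY}, \cite{T} or \cite{H} for general vertex operator algebras.
\end{itemize}

\end{document}
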